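# A short proof that the quantized representation space is a link invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murakami and van der Veen attach a comodule $A_b$ to a braid $b$ and a braided commutative Hopf algebra $A$. They prove by graphical calculus that it depends only on the closure of $b$. We give a short algebraic proof in the same generality. The braid action becomes Artin's action on words in a convolution algebra. Conjugation invariance holds because the defining relations extend from generators to words. Both stabilizations follow from one computation, which shows that the relations on the new strand form the kernel of a multiplication map.

## 1. The theorem

Let $(A,\mu,\eta,\Delta,\varepsilon,S,\Psi)$ be a braided Hopf algebra over a field, and put $A^n=A^{\otimes n}$. A *map* $A^r\to A^n$ will always mean a linear combination of composites of tensor products of $\mathrm{id}$, the structure maps and $\Psi^{-1}$. We also write $\Psi$ for the braiding $A^r\otimes A^s\to A^s\otimes A^r$ of two blocks.

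The axioms say that these maps form a braided monoidal category in which $A$ is a Hopf algebra. In particular, $\Psi(F\otimes G)=(G\otimes F)\Psi$ for all maps $F,G$ (*naturality*), and

$$\Delta S=(S\otimes S)\Psi\Delta. \tag{1}$$

Starting from $m_1=\mu$ and $\Delta^{(1)}=\Delta$, define a product $m=m_n$ and a coproduct on $A^n$ by

$$m_n=(m_{n-1}\otimes\mu)(\mathrm{id}\otimes\Psi\otimes\mathrm{id}),\qquad 
\Delta^{(n)}=(\mathrm{id}\otimes\Psi^{-1}\otimes\mathrm{id})(\Delta^{(n-1)}\otimes\Delta),$$

where $\Psi:A\otimes A^{n-1}\to A^{n-1}\otimes A$. Put

$$\mathrm{ad}=(\mathrm{id}\otimes\mu)(\Psi\otimes\mathrm{id})(S\otimes\Delta)\Delta,\qquad 
R=(\mathrm{id}\otimes\mu)(\Psi\otimes\mathrm{id})(\mathrm{id}\otimes\mathrm{ad}).$$

We assume throughout that $A$ is *braided commutative*:

$$R\Psi=(\mathrm{id}\otimes\mu)(\mathrm{ad}\otimes\mathrm{id}). \tag{bc}$$

Let $\rho(\sigma_i)$ act on $A^n$ as $R$ in factors $i,i+1$. Lemma 1 shows that this defines a representation of the braid group $B_n$, and that $\mathrm{ad}$ is a coaction. Let $\mathrm{Ad}:A^n\to A^n\otimes A$ be the tensor product coaction. It applies $\mathrm{ad}$ to every factor, braids the second outputs to the right, and multiplies them in order.

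For $b\in B_n$, define $d(b):A^n\otimes A^n\to A^n$ by

$$d(b)=m(m\otimes\mathrm{id})(\mathrm{id}\otimes\Psi)\big(\rho(b)\otimes S^{\otimes n}\otimes\mathrm{id}\big)(\Delta^{(n)}\otimes\mathrm{id}), \tag{2}$$

and set

$$I_b=\operatorname{Im}\big(d(b)-\varepsilon^{\otimes n}\otimes\mathrm{id}\big),\qquad A_b=A^n/I_b .$$

**Theorem** (Murakami–van der Veen [MV, Theorem 4.3], with explicit isomorphisms). *Let $b,c\in B_n$.*

(a) *$I_b$ is an $\mathrm{Ad}$-subcomodule of $A^n$.*

(b) *$\rho(c)$ induces an isomorphism of comodules $A_{c^{-1}bc}\to A_b$.*

(c) *The inclusion $j:A^n\to A^{n+1}$, $y\mapsto y\otimes1$, induces isomorphisms of comodules $A_b\to A_{b\sigma_n^{\pm1}}$.*

*Hence braids with isotopic closures have isomorphic $\mathrm{Ad}$-comodules $A_b$.*

The last sentence follows from Markov's theorem [Bi]: two braids have isotopic oriented closures if and only if they are related by conjugations and the moves $B_n\ni b\leftrightarrow b\sigma_n^{\pm1}\in B_{n+1}$.

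*Conventions.* The definitions in [MV] are given by diagrams, and we have written them as formulas. Formula (2) appears in the proof of [MV, Proposition 4.16]. We take the crossings in $\Delta^{(n)}$ inverse to those in $m_n$, so that $m(\mathrm{id}\otimes S^{\otimes n})\Delta^{(n)}=\eta^{\otimes n}\varepsilon^{\otimes n}$. As a check, Lemma 3 recovers the description of $I_b$ in [MV, Theorem 4.17], in which the crossings of $\Delta^{(n)}$ play no role.

## 2. Earlier proofs and what is new

The only earlier proof I know for general $A$ is that of [MV]. After several graphical identities for $\mathrm{ad}$ and $R$, it establishes ten auxiliary moves on Hopf diagrams (Propositions 4.8 and 4.9). It then uses one chain of diagram deformations for conjugation and four more for stabilization, two for each sign.

There are two later topological approaches. For the braided quantum groups $A=B_qG$, Korinman and Murakami [KM, Theorem 1.6] identify a twisted commutator quotient of $A^n$ with Habiro's quantum representation space of the link exterior with a ball removed. This explains invariance in that case, by way of a quantum van Kampen theorem. Murakami and van der Veen [MV2] prove an analogous invariance theorem for bottom tangles and plat closures.

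What is new here is the proof. It needs no diagrams, no auxiliary moves and no inverse of $S$. There are three simplifications.

1. Condition (bc) is read as saying that two elements of a convolution algebra commute. The properties of $\mathrm{ad}$, $R$ and $\mathrm{Ad}$ then become short computations with words.
2. The relations of $A_b$ are closed under products and inverses of words. This gives conjugation invariance for all braids at once.
3. One computation of a kernel gives both stabilizations.

The only outside inputs are Markov's theorem and the elementary formalism of algebras and coalgebras in braided categories [Ma, Chapter 9]. No result of [MV] is used.

Some ingredients have precedents. The expression of $\mathrm{ad}$ as a convolution conjugate appears in [MV2, §1]. The passage to twisted commutators in Step 1 of Lemma 4 has counterparts in [MV, Proposition 4.16] and [HK, §4]. Treating stabilization as a partial trace of a bimodule is familiar from [Kh].

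## 3. Convolution

Give $A^r$ the usual braided tensor product coproduct $\delta$. It is defined like $\Delta^{(r)}$, but with braidings in place of inverse braidings. The bialgebra axiom says that $\mu:A^2\to A$ is a coalgebra map for $\delta$, and that $\Delta:A\to A^2$ is an algebra map.

The maps $A^r\to A^n$ form an associative algebra under

$$F*G=m(F\otimes G)\delta .$$

We write $1$ for its unit and $\bar F$ for the $*$-inverse of $F$. Composing with an algebra map on the left, or a coalgebra map on the right, preserves $*$. An algebra map $f:A\to A^n$ has inverse $\bar f=fS$.

When the source is divided into blocks, $f^{[k]}$ denotes $f$ on the $k$-th block and the counit on the others. The operation $f\mapsto f^{[k]}$ preserves $*$. **Between symbols carrying such labels we omit $*$.** Elsewhere, juxtaposition of maps means composition. The counit axiom gives

$$\begin{gathered}
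f^{[1]}g^{[2]}=m(f\otimes g),\qquad g^{[2]}f^{[1]}=m(g\otimes f)\Psi,\\
f^{[1]}g^{[2]}h^{[1]}=m(m\otimes\mathrm{id})(f\otimes g\otimes h)(\mathrm{id}\otimes\Psi)(\delta\otimes\mathrm{id}).
\end{gathered}\tag{3}$$

For maps $f,g$ into $A^n$, write

$$f\prec g\quad\text{if}\quad g^{[1]}f^{[2]}=f^{[2]}g^{[1]},\quad\text{that is,}\quad m(g\otimes f)=m(f\otimes g)\Psi .$$

In that case $g^{[k]}$ commutes with $f^{[l]}$ whenever $k<l$, and $\gamma f\prec\gamma g$ for every algebra map $\gamma$. If $f\prec g$ are algebra maps, then so is $m(f\otimes g)$: use the relation to exchange the middle factors of $f(a)g(c)f(a')g(c')$.

Let $x_i:A\to A^n$ be the inclusion of the $i$-th factor. These are algebra maps, and by the definition of $m$,

$$x_i\prec x_l\ \ (i<l),\qquad j\prec x_{n+1},\qquad \mathrm{id}_{A^n}=x_1^{[1]}\cdots x_n^{[n]}. \tag{4}$$

In particular, an algebra map out of $A^n$ is determined by its composites with the $x_i$. A *word* is a convolution product of the $x_i$ and $\bar x_i$.

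In this notation the definitions of §1 read

$$\mathrm{ad}=\bar x_2*x_1*x_2,\qquad R=m(x_2\otimes\mathrm{ad}).$$

The right side of (bc) is $m(\mathrm{ad}\otimes x_2)$. So **braided commutativity says exactly that $x_2\prec\mathrm{ad}$.**

## 4. The braid action and the coaction

**Lemma 1.** *The map $\mathrm{ad}$ is a coaction, and $\rho$ is a representation of $B_n$ by algebra automorphisms. It satisfies Artin's formulas*

$$\rho(\sigma_i)x_i=x_{i+1},\qquad \rho(\sigma_i)x_{i+1}=\bar x_{i+1}*x_i*x_{i+1},\qquad \rho(\sigma_i)x_l=x_l\quad(l\ne i,i+1). \tag{5}$$

*In particular, $\rho(\sigma_i)$ fixes $x_i*x_{i+1}$, and $\rho(c)x_i$ is a word for every $c\in B_n$.*

*Proof.* Put $f=x_1$, $g=x_2$ and $h=\mathrm{ad}$. Then $f*g=g*h$, $f\prec g$ and $g\prec h$. Since $\mu$ is a coalgebra map,

$$\begin{aligned}
(g\mu)*(h\mu)=(f\mu)*(g\mu)&=f^{[1]}f^{[2]}g^{[1]}g^{[2]}=f^{[1]}g^{[1]}f^{[2]}g^{[2]}\\
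&=g^{[1]}h^{[1]}g^{[2]}h^{[2]}=g^{[1]}g^{[2]}h^{[1]}h^{[2]}.
\end{aligned}$$

Cancelling $g\mu=g^{[1]}g^{[2]}$ gives $h\mu=m(h\otimes h)$. Also $h(1)=1$. So $\mathrm{ad}$ is an algebra map, and therefore so is $R=m(g\otimes h)$.

The algebra maps $\mathrm{ad}\otimes\mathrm{id}$ and $\mathrm{id}\otimes\Delta$ send $(x_1,x_2)$ to $(\bar x_2*x_1*x_2,\ x_3)$ and $(x_1,\ x_2*x_3)$ respectively. Both therefore send $\mathrm{ad}$ to $\bar x_3*\bar x_2*x_1*x_2*x_3$. Since also $(\mathrm{id}\otimes\varepsilon)\mathrm{ad}=\mathrm{id}$, the map $\mathrm{ad}$ is a coaction.

Write $\mathrm{ad}(a)=\sum a_0\otimes a_1$. By (bc), $R\Psi$ is the map $a\otimes c\mapsto\sum a_0\otimes a_1c$. Its inverse is $a\otimes c\mapsto\sum a_0\otimes S(a_1)c$, so $R$ is invertible.

Formulas (5) restate $Rx_1=x_2$ and $Rx_2=\mathrm{ad}$. They show that both $\rho(\sigma_1)\rho(\sigma_2)\rho(\sigma_1)$ and $\rho(\sigma_2)\rho(\sigma_1)\rho(\sigma_2)$ send $x_1$ to $x_3$, send $x_2$ to $\bar x_3*x_2*x_3$, and fix $x_1*x_2*x_3$. These automorphisms of $A^3$ are thus equal. Distant generators clearly commute. ∎

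**Lemma 2.** *Divide $A^r$ into its $r$ factors. Every $F:A^r\to A^n$ in the convolution subalgebra generated by the $x_i^{[k]}$ and $\bar x_i^{[k]}$ is a comodule map. In particular, $j$ and all $\rho(c)$ are comodule maps.*

*Proof.* Put $z=x_{n+1}$ and $h_i=\bar z*x_i*z$. Thus $h_i$ is $\mathrm{ad}$ with its outputs placed in factors $i$ and $n+1$, and $\mathrm{Ad}=h_1^{[1]}\cdots h_n^{[n]}$ by definition.

By (5), the automorphism $\gamma=\rho(\sigma_n\cdots\sigma_1)$ sends $x_1$ to $z$ and $x_{i+1}$ to $h_i$. Hence $z\prec h_i$. Moreover $\mathrm{Ad}(y)=\gamma(1\otimes y)$, so $\mathrm{Ad}$ is an algebra map.

Let $Z=z^{[1]}\cdots z^{[r]}$. The element $x_i^{[k]}$ commutes with $z^{[l]}$ for $l<k$, and $h_i^{[k]}$ commutes with $z^{[l]}$ for $l>k$. So $\bar Z*x_i^{[k]}*Z=h_i^{[k]}$. It follows that

$$\mathrm{Ad}\,F=\bar Z*(jF)*Z$$

on the whole subalgebra, because both sides are algebra homomorphisms in $F$.

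Now $Z=z\zeta$, where $\zeta:A^r\to A$ is the iterated product. Written out, the last equation is

$$\mathrm{Ad}\,F=(\mathrm{id}\otimes\mu)(\Psi\otimes\mathrm{id})(\bar\zeta\otimes F\otimes\zeta)(\delta\otimes\mathrm{id})\delta .$$

By naturality, the right side is $(F\otimes\mathrm{id})C$ for a map $C:A^r\to A^r\otimes A$ independent of $F$ and $n$. By (4) we may take $F=\mathrm{id}_{A^r}$, which gives $C=\mathrm{Ad}$.

Finally, $j$ and $\rho(c)$ lie in such subalgebras by (4) and Lemma 1. ∎

## 5. The relations

For algebra maps $u,v:A\to A^n$, put

$$E(u,v)=u^{[1]}\,\mathrm{id}^{[2]}\,\bar v^{[1]}-\mathrm{id}^{[2]}:A\otimes A^n\to A^n,\qquad K(u,v)=\operatorname{Im}E(u,v).$$

Precomposing with $\mathrm{id}\otimes Y$ and using (3) and naturality gives

$$K(u,v)=\operatorname{Im}\big(u^{[1]}Y^{[2]}\bar v^{[1]}-Y^{[2]}\big)\quad\text{for every surjective map }Y\text{ onto }A^n. \tag{6}$$

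In particular, $\gamma K(u,v)=K(\gamma u,\gamma v)$ for every algebra automorphism $\gamma$.

For maps $F,G$ and a subspace $N$, we write $F\equiv G$ modulo $N$ if $\operatorname{Im}(F-G)\subset N$. Such congruences are preserved by precomposition.

**Lemma 3.** $I_b=\sum_{i=1}^nK(\rho(b)x_i,\,x_i)$.

*Proof.* Call the sum $N$. Put $u_i=\rho(b)x_i$ and $D_i=u_i^{[1]}\mathrm{id}^{[2]}\bar x_i^{[1]}$. By (2) and (3), $d(b)(x_i\otimes\mathrm{id})=D_i$. Hence $N\subset I_b$.

For the converse, let $\iota_r:A^r\to A^n$ include the first $r$ factors, and put $d_r=d(b)(\iota_r\otimes\mathrm{id})$. Then $d_1=D_1$. For $r\ge2$ we claim that, on $A\otimes A^{r-1}\otimes A^n$,

$$d_r(\Psi\otimes\mathrm{id})=D_r(\mathrm{id}\otimes d_{r-1}). \tag{7}$$

Put $U=\rho(b)\iota_{r-1}$ and $V=S^{\otimes n}\iota_{r-1}$. Then

$$\rho(b)\iota_r=m(U\otimes u_r),\qquad S^{\otimes n}\iota_r=m(V\otimes\bar x_r),\qquad U\prec u_r .$$

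By naturality, each side of (7) first applies $\Delta\otimes\Delta^{(r-1)}\otimes\mathrm{id}$, then braids the five resulting blocks, and finally applies $U\otimes u_r\otimes\mathrm{id}\otimes V\otimes\bar x_r$ and multiplies. Let $\psi_i$ braid the blocks in positions $i,i+1$. The braids on the left and right are

$$(\psi_3\psi_4)\,\psi_2^{-1}\,(\psi_2\psi_1\psi_3\psi_2)\qquad\text{and}\qquad \psi_1\,(\psi_4\psi_3\psi_2)\,\psi_4 .$$

On the left, the three factors come from the crossing in (2), from $\Delta^{(r)}$, and from the $\Psi$ in (7). On the right, they come from $U\prec u_r$, from $D_r$, and from $d_{r-1}$. Both braids equal $\psi_1\psi_3\psi_4\psi_3\psi_2$, which proves (7).

Modulo $N$ we have $D_r\equiv\varepsilon\otimes\mathrm{id}$. Since $\Psi$ is invertible and preserves counits, (7) gives $d_r\equiv\varepsilon^{\otimes r}\otimes\mathrm{id}$ by induction. Taking $r=n$ gives $I_b\subset N$. ∎

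**Lemma 4.** *If a word $w$ is an algebra map, then $K(\rho(b)w,w)\subset I_b$.*

*Proof.* For a map $f$ into $A^n$, let $\lambda_f=m(f\otimes\mathrm{id})$ and $\tau_f=m(\mathrm{id}\otimes f)\Psi$ be left and right multiplication by $f$. Precomposing either with $\phi\otimes\mathrm{id}$ replaces $f$ by $f\phi$. Associativity and naturality give

$$\begin{gathered}
\lambda_f(\mathrm{id}\otimes\lambda_g)=\lambda_{m(f\otimes g)},\qquad 
\tau_f(\mathrm{id}\otimes\tau_g)=\tau_{m(g\otimes f)\Psi},\\
\tau_f(\mathrm{id}\otimes\lambda_g)=\lambda_g(\mathrm{id}\otimes\tau_f)(\Psi\otimes\mathrm{id}).
\end{gathered}\tag{8}$$

For maps $u,v:A\to A^n$, write $u\sim v$ if $\lambda_u\equiv\tau_{vS^2}$ modulo $I_b$.

*Step 1. For algebra maps $u,v$, we have $u\sim v$ if and only if $K(u,v)\subset I_b$.*

The maps $A\otimes A^n\to A^n$ form an associative algebra under $X\star Y=X(\mathrm{id}\otimes Y)(\Delta\otimes\mathrm{id})$, with unit $\varepsilon\otimes\mathrm{id}$. Clearly $\operatorname{Im}(X\star Y)\subset\operatorname{Im}X$, so equality holds when $Y$ is $\star$-invertible.

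By (8) and (1), $\tau_{fS}\star\tau_{gS}=\tau_{(g*f)S}$. As $\bar v=vS$, it follows that $\tau_{vS}$ and $\tau_{vS^2}$ are $\star$-inverse. Therefore

$$E(u,v)=\lambda_u\star\tau_{vS}-\varepsilon\otimes\mathrm{id}=(\lambda_u-\tau_{vS^2})\star\tau_{vS}$$

has the same image as $\lambda_u-\tau_{vS^2}$.

*Step 2. If $u\sim v$ and $u'\sim v'$, then $uS\sim vS$ and $u*u'\sim v*v'$.*

For the first assertion, precompose with $S\otimes\mathrm{id}$. For the second, (8) gives

$$\begin{aligned}
\lambda_{m(u\otimes u')}&\equiv\tau_{vS^2}(\mathrm{id}\otimes\lambda_{u'})
=\lambda_{u'}(\mathrm{id}\otimes\tau_{vS^2})(\Psi\otimes\mathrm{id})\\
&\equiv\tau_{v'S^2}(\mathrm{id}\otimes\tau_{vS^2})(\Psi\otimes\mathrm{id})
=\tau_{m(vS^2\otimes v'S^2)\Psi^2}.
\end{aligned}$$

Now precompose with $\Delta\otimes\mathrm{id}$ and use $(S^2\otimes S^2)\Psi^2\Delta=\Delta S^2$, which is (1) applied twice.

By Lemma 3 and Step 1, $\rho(b)x_i\sim x_i$ for all $i$. By Step 2, $\rho(b)w\sim w$ for every word $w$. A second use of Step 1 finishes the proof. ∎

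## 6. Proof of the theorem

### (a) The comodule structure

Divide the source of $E(\rho(b)x_i,x_i)$ into single factors, so that $\mathrm{id}^{[2]}$ becomes $x_1^{[2]}\cdots x_n^{[n+1]}$. Lemma 2 then shows that $E(\rho(b)x_i,x_i)$ is a comodule map. By Lemma 3, $I_b$ is the sum of the images of these maps, so it is a subcomodule.

Since $\rho(c)$ and $j$ are comodule maps, it remains to show that they induce linear bijections in (b) and (c).

### (b) Conjugation

Each $w_i=\rho(c)x_i$ is both a word and an algebra map. By Lemmas 3 and 4,

$$\rho(c)I_{c^{-1}bc}=\sum_iK(\rho(b)w_i,w_i)\subset I_b .$$

Replacing $(b,c)$ by $(c^{-1}bc,c^{-1})$ gives the reverse inclusion.

### (c) Stabilization

Take $(\alpha,\beta)=(\rho(\sigma_n),\mathrm{id})$ for the sign $+$, and $(\alpha,\beta)=(\mathrm{id},\rho(\sigma_n))$ for the sign $-$. In both cases $\alpha=\beta\rho(\sigma_n^{\pm1})$. Define algebra maps into $A^{n+1}$ by

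$$p=\alpha j,\quad f=px_n,\quad u=\alpha x_{n+1};\qquad\quad q=\beta j,\quad g=qx_n,\quad v=\beta x_{n+1}.$$

By (4), $p\prec u$ and $q\prec v$. Since $\alpha$ and $\beta$ both fix $x_n*x_{n+1}$, we have $f*u=g*v$. By (b) and Lemma 3,

$$N:=\alpha I_{b\sigma_n^{\pm1}}=\beta I_{\sigma_n^{\pm1}b}
=K(u,v)+\sum_{i=1}^nK\big(p\rho(b)x_i,\ qx_i\big). \tag{9}$$

We must show that $p$ induces a bijection $A^n/I_b\to A^{n+1}/N$. Write $P=\operatorname{Im}p$ and $Q=\operatorname{Im}q$. A product of subspaces means the span of the products.

*The inverse map.* The pair $(f,g)$ is $(x_{n+1},x_n)$ or $(x_n,x_{n+1})$. Put $T=\Psi$ or $T=\mathrm{id}_{A^2}$ accordingly. By the definition of $m$,

$$m(p\otimes q)=(m_{n-1}\otimes T)(\mathrm{id}\otimes\Psi\otimes\mathrm{id}),\qquad m(p\otimes g)=\mathrm{id}_{A^{n-1}}\otimes T .$$

Hence $A^{n+1}=P\cdot g(A)=P\cdot Q$, and the map $\pi=\mathrm{id}_{A^{n-1}}\otimes\mu T^{-1}$ satisfies $\pi\big(p(a)q(a')\big)=aa'$. It follows that $\pi p=\mathrm{id}$ and

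$$\pi\big(p(a)\,y\,q(a')\big)=a\,\pi(y)\,a'\qquad(a,a'\in A^n,\ y\in A^{n+1}). \tag{10}$$

*The relations on the new strand form $\ker\pi$.* Put

$$e=u*\bar v-1=\bar f*g-1 .$$

Apply (6) with the surjection $Y=m(p\otimes q)$. Since $p\prec u$ and $q\prec v$, the space $K(u,v)$ is the image of

$$u^{[1]}p^{[2]}q^{[3]}\bar v^{[1]}-p^{[2]}q^{[3]}=p^{[2]}e^{[1]}q^{[3]} .$$

By (3) and the invertibility of $\Psi$, this means that

$$K(u,v)=P\cdot e(A)\cdot Q .$$

Now $\pi e=\bar x_n*x_n-1=0$, so (10) gives $K(u,v)\subset\ker\pi$. On the other hand, $g=f+f*e$, so

$$A^{n+1}=P\cdot g(A)\subset P+P\cdot e(A)\subset P+K(u,v).$$

Since $\pi$ is injective on $P$, we conclude that $\ker\pi=K(u,v)$.

*The other relations map onto $I_b$.* For $i\le n$, equations (3) and (10) give

$$\pi\,E\big(p\rho(b)x_i,\,qx_i\big)=(\rho(b)x_i)^{[1]}\,\pi^{[2]}\,\bar x_i^{[1]}-\pi^{[2]} .$$

By (6) with $Y=\pi$, the image of this map is $K(\rho(b)x_i,x_i)$.

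By (9) and Lemma 3, we now have $\ker\pi\subset N$ and $\pi(N)=I_b$. So $\pi$ induces a bijection $A^{n+1}/N\to A^n/I_b$, whose inverse is induced by $p=\alpha j$. Composing with $\alpha^{-1}$ shows that $j$ induces a bijection $A_b\to A_{b\sigma_n^{\pm1}}$. This proves (c), and the theorem. ∎
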